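\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[claim]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[claim]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\refname}{Bibliography}

\title{Quota Equilibrium without an Auctioneer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence of quota equilibrium in the model of
Anderson and Duanmu. The excess demand itself serves as the price, and the
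only deep result used is Brouwer's theorem. Preferences may be incomplete,
intransitive, interdependent and price-dependent, and disposal need not be
free. As originally printed, the theorem is false: it can fail when
preferences depend on the plan of an individual nonconvex firm. We give a
counterexample and prove the theorem with a condition that excludes it. The
condition holds automatically if the production sets are closed and convex,
and also for nonconvex firms if preferences vary continuously with aggregate
production alone.
\end{abstract}

\maketitle

\section{Introduction}

A general equilibrium analysis of an emission cap must first show that some
price clears the markets once the cap is imposed. \citet[Theorem~1]{AD23}
state such a result for economies with bads and very general externalities.
Their proof is a reduction to Proposition~3.2.3 of \citet{Flo03}, which
contains the whole fixed point argument. This paper gives a direct proof, in
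about two pages, from Brouwer's theorem that a continuous self-map of a
nonempty compact convex subset of a Euclidean space has a fixed
point.\footnote{All references to Anderson and Duanmu concern their 2023
preprint. We make no claim about the wording of the later version \citep{AD25},
or about that of Florenzano's proposition, for which we rely on their account.}

\subsection{Excess Demand as the Price}

When prices may be negative, the set of normalized prices need not be convex,
and its convex hull may contain zero. We avoid this difficulty by taking no
fixed point in prices. Suppose for the moment that nothing may be discarded.
Given everybody's plans, let the price vector $q$ \emph{be} the excess demand
$z$, and allow each of the $n$ agents to overspend by $\varepsilon>0$. Adding
the budget constraints gives
\[
|q|^2=q\cdot z\le n\varepsilon ,
\]
so markets nearly clear. An agent who is not satiated overspends by exactly
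$\varepsilon$, so $q\neq0$. As $\varepsilon\to0$, the length of $q$ tends to
zero, and its direction converges along a subsequence to an equilibrium price.

\subsection{Comparison of our Statement to the Original}

Anderson and Duanmu require only the aggregate production set to be convex,
but they let preferences depend on each firm's plan. Either freedom is harmless
by itself. Together they allow Example~\ref{ex:firm}, which satisfies all of
their hypotheses and has no equilibrium. Some amendment is therefore
unavoidable. Ours is Definition~\ref{def:summary}, which retains each of the
two freedoms and some combinations of them. The conclusion is unchanged. So are
the other hypotheses, except that one is omitted as unnecessary and the
monotonicity hypothesis is spelled out; see Remark~\ref{rem:hyp}.

\subsection{Comparison with Other Approaches}

\subsubsection{Abstract Economies}
The established method for non-ordered preferences goes back to \citet{GM75}
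and \citet{SS75} and, without free disposal, to \citet{Ber76} and
\citet{Sha76}. See \citet{Flo03} for a systematic treatment, and \citet{HY16}
and \citet{PY22} for discontinuous preferences. At the present level of
generality, one truncates the economy, adds an auctioneer who chooses from the
unit ball, and enlarges the preferred sets to obtain local non-satiation. One
then invokes an existence theorem for correspondences or generalized games, and
afterwards undoes the modifications. Our proof has no auctioneer and no
enlarged preferred sets. It uses no selection theorem and no continuity
property of budget, demand or supply correspondences. It consists of one
explicit map on a polytope and one passage to the limit.

\subsubsection{Proofs that Avoid Kakutani's Theorem}
\citet{Gea03} derives Walrasian equilibrium from Brouwer's theorem for ordered
preferences, by perturbing demand. \citet{GLPT26} derive the
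Gale--Nikaid\^o--Debreu lemma from the Hartman--Stampacchia theorem. That lemma
does not apply directly here: demand need not be convex-valued, and without
free disposal the lemma may return the zero price.

\subsubsection{Penalty Methods and Other Sources}
Obtaining a multiplier as a limit of normalized constraint violations is the
idea behind the proof of the multiplier rule in \citet{McS73}. We apply it to
individual budgets, with no objective function to penalize. \citet{Der26}
penalizes excess demand in a planner's problem for a different purpose, namely
to measure infeasibility. Our map is modeled on that of \citet{Nas51}. The rule
that switches an agent between better bundles and cheaper ones adapts
\citet{GM75} and \citet{BK76}, and \citet{Ber76} already used a budget subsidy
to exclude the zero price. The last step combines a summation from
\citet{DS63} with the cheaper-point argument \citep{Deb62}, which we arrange as
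in Lemma~A.1 of \citet{AD23}. Each of these arguments is given in full below.

\subsection{Structure of the Paper}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:exist} states and
proves the theorem, and Section~\ref{sec:examples} gives two counterexamples
that explain its wording. Section~\ref{sec:conclude} concludes. The examples
are verified in Appendix~\ref{sec:app}.

\section{Production Economy with Quota}\label{sec:model}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $\ell^1$ norm,
and $\one_s$ for the $s$-th unit vector. Prices lie in
$\Delta=\{p\in\R^\ell:\|p\|=1\}$. The first two definitions are those of
\citet{AD23}, in compressed notation.

\begin{definition}
A \emph{finite production economy with quota} consists of the following.
\begin{enumerate}[(i)]
\item A finite set $\Omega$ of agents. Agent $\omega$ has an endowment
$e_\omega\in\R^\ell_{\ge0}$ and a nonempty closed convex consumption set
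$X_\omega\subset\R^\ell_{\ge0}$. Put $\cA=\prod_\omega X_\omega$.
\item A finite set $J$ of firms with nonempty production sets
$Y_j\subset\R^\ell$, including a government firm with $Y_0=\{0\}$. Put
$Y=\prod_jY_j$ and $\bar Y=\sum_jY_j$.
\item Shares $\theta_{\omega j}\ge0$, with $\sum_\omega\theta_{\omega j}=1$ for
every $j$.
\item For every $\omega$ and $(x,y,p)\in\cA\times Y\times\Delta$, an
irreflexive, relatively open relation $\succ_\omega^{x,y,p}$ on $X_\omega$. It
depends continuously on $(x,y,p)$ in the topology of closed convergence.
\item Vectors $m^{(j)}\in\R^k_{\le0}$, where $-m^{(j)}$ is firm $j$'s quota on
the first $k$ commodities. We pad them with zeros to regard them as vectors in
$\R^\ell$, and put $m=\sum_jm^{(j)}$.
\item A quota-compliance region $\cZ(m)=m+\cZ$, where
$\cZ=\prod_{h\le\ell}\cZ_h$. Here $\cZ_h=\{0\}$ for $h\le k$, and $\cZ_h$ is
either $\{0\}$ or $\R_{\le0}$ for $h>k$.
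\end{enumerate}
\end{definition}

Closed convergence of preferences means closed convergence of the sets
$\{(a,b):a\not\succ b\}$ \citep{Hil74}. We use only the resulting fact that
$a\succ_\omega^{x,y,p}b$ is an open condition on $(x,y,p,a,b)$. Define
\[
r_\omega(y)=e_\omega+\sum_j\theta_{\omega j}\big(y_j+m^{(j)}\big),
\]
so that agent $\omega$'s income, including quota revenue, is
$p\cdot r_\omega(y)$. The excess demand, net of the quota, is
\begin{equation}\label{eq:z}
z(x,y)=\sum_\omega\big(x_\omega-r_\omega(y)\big)
=\sum_\omega x_\omega-\sum_\omega e_\omega-\sum_jy_j-m .
\end{equation}
The set of \emph{quota-compliant} pairs is
$\cO=\{(x,y)\in\cA\times Y:z(x,y)\in\cZ\}$. Its projections on $X_\omega$ and
$Y_j$ are denoted by $\hat X_\omega$ and $\hat Y_j$. Finally, let
\[
S=\{p\in\Delta:p\cdot\zeta\le0\text{ for all }\zeta\in\cZ\}.
\]
This is the nonempty compact set of prices with $p_h\ge0$ whenever
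$\cZ_h=\R_{\le0}$.

\begin{definition}\label{def:eq}
A \emph{quota equilibrium} is a triple $(\bar x,\bar y,\bar p)$, with
$(\bar x,\bar y)\in\cO$ and $\bar p\in\Delta$, such that:
\begin{enumerate}
\item for every $\omega$, we have
$\bar p\cdot\bar x_\omega\le\bar p\cdot r_\omega(\bar y)$, and
$u\succ_\omega^{\bar x,\bar y,\bar p}\bar x_\omega$ implies
$\bar p\cdot u>\bar p\cdot r_\omega(\bar y)$;
\item for every $j$, the plan $\bar y_j$ maximizes $\bar p\cdot v$ over
$v\in Y_j$.
\end{enumerate}
\end{definition}

The next definition is our amendment. One may think of $Ly$ as total production
together with whatever else about production matters to the agents.

\begin{definition}\label{def:summary}
A \emph{convex summary of production} consists of a linear map $L$ from
$(\R^\ell)^J$ to a Euclidean space, whose first $\ell$ coordinates are
$\sum_jy_j$, and a map $\eta$ from $C=L(Y)$ to $Y$ with $L\eta(c)=c$. We
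require that $C$ be closed and convex, and that each
$\succ_\omega^{x,\eta(c),p}$ be continuous in $(x,c,p)$. The map $\eta$ itself
need not be continuous.
\end{definition}

\begin{remark}
Let $\bar Y$ be closed and convex, as Anderson and Duanmu assume. A convex
summary exists in each of the following cases.
\begin{enumerate}
\item Every $Y_j$ is closed and convex, and the externalities are arbitrary.
Take $Ly=(\sum_jy_j,y)$ and $\eta(Ly)=y$. On a first reading, one may keep to
this case and identify $Ly$ with $y$.
\item The $Y_j$ are arbitrary, and preferences are continuous functions of
$(x,\sum_jy_j,p)$. Take $Ly=\sum_jy_j$ and any $\eta$. This covers preferences
that ignore production, and those that vary continuously with total net
emissions.
\item The $Y_j$ and the externalities are both arbitrary, but aggregate plans
can be divided among the firms continuously. Take $Ly=\sum_jy_j$ and let $\eta$
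be that division.
\end{enumerate}
\end{remark}

\subsection{Existence of Quota Equilibrium}\label{sec:exist}

The proof has three steps:
\begin{enumerate}
\item Brouwer's theorem gives plans that cannot be improved by any of finitely
many test points, when the price is the excess demand;
\item as the test points become dense and the permitted overspending vanishes,
we extract a quota-compliant pair and a normalized price;
\item we check that these form an equilibrium.
\end{enumerate}

\begin{theorem}\label{thm:main}
Consider a finite production economy with quota that has a convex summary of
production. Assume that:
\begin{enumerate}[(i)]
\item every $\hat X_\omega$ is compact, and all the sets
$\{u\in X_\omega:u\succ_\omega^{x,y,p}a\}$ are convex;
\item for some agent $\omega_0$, the origin is an interior point of
$X_{\omega_0}-r_{\omega_0}(Y)$;
\item for some commodity $s$:
\begin{itemize}
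\item $a+t\one_s\in X_{\omega_0}$ and $a+t\one_s\succ_{\omega_0}^{x,y,p}a$, for
all $a\in X_{\omega_0}$, $t>0$ and $(x,y,p)$;
\item for every $\omega$, we have $t\one_s\in X_\omega-r_\omega(Y)$ for all $t$
in a neighborhood of $0$;
\end{itemize}
\item for every $\omega$ and $(x,y)\in\cO$, some $u\in X_\omega$ satisfies
$u\succ_\omega^{x,y,p}x_\omega$ for all $p\in S$;
\item $\bar Y$ is closed and convex, and every $\hat Y_j$ is bounded.
\end{enumerate}
Then $\cO\neq\emptyset$, and there is a quota equilibrium
$(\bar x,\bar y,\bar p)$ with $\bar p\in S$.
\end{theorem}

\begin{remark}\label{rem:hyp}
Hypotheses (i)--(v) are numbered as in \citet{AD23}, where $S$ is called
$(\cZ')^0$.
\begin{enumerate}
\item Their hypothesis (vi), that $\bar Y+\cZ(m)$ is closed, is not needed.
\item They express the first part of (iii) by saying that $\omega_0$ has a
strongly monotone preference for $s$ and that the $s$-th projection of
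$X_{\omega_0}$ is unbounded. We have made explicit that adding commodity $s$
keeps a bundle in $X_{\omega_0}$. Their proof uses this to obtain
$\bar p_s>0$, and Example~\ref{ex:mono} shows that the theorem is false if the
hypothesis is read without it.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $D=\cA\times C$ is closed and convex. For $d=(x,c)\in D$, write
$\succ_\omega^{d,p}$ for $\succ_\omega^{x,\eta(c),p}$ and $z(d)$ for
$z(x,\eta(c))$. By \eqref{eq:z}, $z(d)$ is affine in $d$. For every
$y\in\conv Y=\prod_j\conv Y_j$, we have $Ly\in C$ and $z(x,Ly)=z(x,y)$.

Define the price $q=q(d)$ by $q_h=z_h(d)$ if $\cZ_h=\{0\}$, and
$q_h=\max\{z_h(d),0\}$ otherwise. Then
\begin{equation}\label{eq:q}
|q(d)|=\dist(z(d),\cZ)\qquad\text{and}\qquad q(d)\cdot z(d)=|q(d)|^2 .
\end{equation}
The set $\Pi(d)=\{p\in S:q(d)=\|q(d)\|\,p\}$ consists of the normalization of
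$q(d)$ if $q(d)\ne0$, and is all of $S$ if $q(d)=0$. Hence
\[
U_\omega(d)=\{u\in X_\omega:u\succ_\omega^{d,p}x_\omega
\text{ for all }p\in\Pi(d)\}
\]
is convex and does not contain $x_\omega$. Moreover, $u\in U_\omega(d)$ is an
open condition on $(d,u)\in D\times X_\omega$. Indeed, if $(d^n,u^n)\to(d,u)$
and $p^n\in\Pi(d^n)$ witnesses $u^n\notin U_\omega(d^n)$, then any cluster
point of $(p^n)$ lies in $\Pi(d)$ and witnesses $u\notin U_\omega(d)$.

By the second part of (iii) with $t=0$, each agent has some $v^\omega\in Y$
with $b_\omega:=r_\omega(v^\omega)\in X_\omega$. For $N\ge1$, choose finite
sets of \emph{test points} $X_\omega^N\subset X_\omega$ and $Y_j^N\subset Y_j$
that increase with $N$ and have dense unions. Include $b_\omega$ in
$X_\omega^1$, and every $v_j^\omega$ in $Y_j^1$.

\begin{claim}\label{cl:fixed}
For each $N$ there is $(x,y)\in\cA\times\conv Y$ such that, with $d=(x,Ly)$ and
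$q=q(d)$, the following hold for all $j$ and $\omega$:
\begin{enumerate}[(a)]
\item $q\cdot u\le q\cdot y_j$ for all $u\in Y_j^N$;
\item $q\cdot u\ge q\cdot x_\omega$ for all $u\in U_\omega(d)\cap X_\omega^N$;
\item $q\cdot(x_\omega-r_\omega(y))\le1/N$, with equality if
$U_\omega(d)\cap X_\omega^N\ne\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $K=\prod_\omega\conv X_\omega^N\times\prod_j\conv Y_j^N$. At a point
$\sigma=(x,y)\in K$, define $d$ and $q$ as in the statement, and put
$\delta_\omega=q\cdot(x_\omega-r_\omega(y))-1/N$. Call $u\in\R^\ell$ an
\emph{improvement} for firm $j$ if $q\cdot u>q\cdot y_j$. Call $u\in X_\omega$
an improvement for agent $\omega$ if
\[
\big[\,u\in U_\omega(d)\ \text{ or }\ \delta_\omega>0\,\big]
\quad\text{and}\quad
\big[\,q\cdot u<q\cdot x_\omega\ \text{ or }\ \delta_\omega<0\,\big].
\]
Thus an agent seeks a better bundle when under budget, a cheaper one when over
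budget, and one that is both when exactly on budget. In every case, the
improvements for an agent or firm $i$ form a convex set that does not contain
$\sigma_i$.

For each test point $u$ of $i$, the set of $\sigma\in K$ at which $u$ is an
improvement is open in $K$. Let $g_{iu}(\sigma)$ be the distance from $\sigma$
to the complement of this set in $K$, or $1$ if that complement is empty. The
formula
\[
f_i(\sigma)=\frac{\sigma_i+\sum_ug_{iu}(\sigma)\,u}{1+\sum_ug_{iu}(\sigma)},
\]
with sums over the test points of $i$, defines a continuous map $f:K\to K$. By
Brouwer's theorem it has a fixed point $\sigma$. If some $g_{iu}(\sigma)$ were
positive, then $\sigma_i=\sum_ug_{iu}(\sigma)u\big/\sum_ug_{iu}(\sigma)$ would
be a convex combination of improvements, which is impossible. So no test point
is an improvement at $\sigma$.

This gives (a) and (b). If $\delta_\omega>0$, then (a) yields
$q\cdot b_\omega\le q\cdot r_\omega(y)<q\cdot x_\omega$, and the test point
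$b_\omega$ would be an improvement. If $\delta_\omega<0$, then every point of
$U_\omega(d)$ is an improvement, so none is a test point. This gives (c).
\end{proof}

Denote the objects in Claim~\ref{cl:fixed} by $x^N,y^N,d^N,q^N$. Summing (c)
over the agents and using \eqref{eq:q}, we obtain $|q^N|^2\le|\Omega|/N$. Hence
$q^N\to0$.

\begin{claim}\label{cl:bounded}
The sequence $(d^N)$ is bounded.\footnote{This is an instance of a standard
fact about level sets of convex functions; see
\citet[Corollary~8.7.1]{Roc70}.}
\end{claim}

\begin{proof}
By \eqref{eq:q}, $|q|$ is a continuous convex function on $D$, and it vanishes
at $(x,c)$ exactly when $(x,\eta(c))\in\cO$. Its zero set is therefore bounded,
by (i) and (v). Put $y_j^*=\sum_\omega\theta_{\omega j}v_j^\omega\in\conv Y_j$.
Then $z(b,y^*)=0$, so $d^*=(b,Ly^*)$ is a zero. Choose $R$ so that every zero
is at distance less than $R$ from $d^*$. If $|d^N-d^*|\ge R$, the point of the
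segment $[d^*,d^N]$ at distance $R$ from $d^*$ has $|q|\le|q^N|$, by convexity.
If this happened infinitely often, these points would accumulate at a zero at
distance $R$ from $d^*$, a contradiction.
\end{proof}

Pass to a subsequence along which $d^N\to\bar d=(\bar x,\bar c)\in D$, and put
$\bar y=\eta(\bar c)$. Since $q(\bar d)=0$, we have $(\bar x,\bar y)\in\cO$.

\begin{claim}\label{cl:price}
There is $\bar p\in S$ such that, for every $\omega$,
\begin{align}
\bar p\cdot r_\omega(v)&\le\bar p\cdot\bar x_\omega
&&\text{for all }v\in Y,\label{eq:income}\\
\bar p\cdot u&\ge\bar p\cdot\bar x_\omega
&&\text{whenever }u\succ_\omega^{\bar x,\bar y,\bar p}\bar x_\omega.
\label{eq:support}
\end{align}
\end{claim}

\begin{proof}
By (iv), the relatively open set $U_\omega(\bar d)$ is nonempty, so it contains
a test point. For large $N$, that point lies in
$U_\omega(d^N)\cap X_\omega^N$, and (c) holds with equality. In particular
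$q^N\ne0$. Along a further subsequence, $p^N=q^N/\|q^N\|$ converges to some
$\bar p\in S$.

If every $v_j$ is a test point, then (a) and the equality in (c) give
\[
p^N\cdot r_\omega(v)\le p^N\cdot r_\omega(y^N)<p^N\cdot x_\omega^N
\]
for large $N$. Taking the limit and using density, we obtain
\eqref{eq:income}. If some $u$ violated \eqref{eq:support}, so would a nearby
test point $u'$. For large $N$ we would then have
$u'\succ_\omega^{d^N,p^N}x_\omega^N$ and $p^N\cdot u'<p^N\cdot x_\omega^N$.
Since $\Pi(d^N)=\{p^N\}$, this contradicts (b).
\end{proof}

It remains to check Definition~\ref{def:eq}. The numbers
$\bar p\cdot(\bar x_\omega-r_\omega(\bar y))$ are nonnegative by
\eqref{eq:income}, and their sum is $\bar p\cdot z(\bar x,\bar y)\le0$. So they
all vanish, and every budget balances. Summing \eqref{eq:income} over $\omega$
now gives $\sum_j\bar p\cdot v_j\le\sum_j\bar p\cdot\bar y_j$ for all $v\in Y$.
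Hence every firm maximizes profit.

Suppose that $X_\omega-r_\omega(Y)$ contains a vector of negative value at
$\bar p$. By \eqref{eq:income}, some $a\in X_\omega$ has
$\bar p\cdot a<\bar p\cdot\bar x_\omega$. Then $\omega$ cannot afford any
bundle that she prefers to $\bar x_\omega$, since moving such a bundle slightly
toward $a$ would contradict \eqref{eq:support}. By (ii), this argument applies
to $\omega_0$. She therefore cannot afford $\bar x_{\omega_0}+\one_s$, so
$\bar p_s>0$. By the second part of (iii) with $t<0$, the argument now applies
to every agent. Thus $(\bar x,\bar y,\bar p)$ is a quota equilibrium.
\end{proof}

\subsection{Examples of Economies without Quota Equilibrium}
\label{sec:examples}

In both examples $\ell=2$, $k=1$, all quotas are zero, and
$\cZ=\{(0,0)\}$. The first shows that Theorem~1 of \citet{AD23} cannot be
proved as printed.

\begin{example}\label{ex:firm}
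Let $a=(-1,1)$. There are two private firms, with
\[
Y_1=\{0,a\}\qquad\text{and}\qquad Y_2=\{ta:0\le t\le1\}.
\]
A single agent owns all the firms. Her consumption set is $\R^2_{\ge0}$ and her
endowment is $(3,3)$. Her utility from a bundle $u$ is $u_1+2u_2$ if $y_1=0$,
and $2u_1+u_2$ if $y_1=a$. Thus she values the activity $a$ exactly when the
first firm does not carry it out.
\end{example}

\begin{claim}\label{cl:ex1}
Example~\ref{ex:firm} satisfies hypotheses \textup{(i)--(vi)} and has no quota
equilibrium.
\end{claim}

The second example justifies our reading of monotonicity.

\begin{example}\label{ex:mono}
There are two agents and no private firm. The first agent has consumption set
$\{u:0\le u_2\le u_1\}$, endowment $(2,1)$ and utility $u_1+u_2$. The second
has consumption set $\R^2_{\ge0}$, endowment $(0,2)$ and utility $u_1-u_2$.
Take $\omega_0=1$ and $s=2$. The second projection of $X_1$ is unbounded, and
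within $X_1$ the first agent always prefers more of commodity $2$. However,
adding commodity $2$ can take a bundle out of $X_1$.
\end{example}

\begin{claim}\label{cl:ex2}
Example~\ref{ex:mono} satisfies \textup{(vi)} and all the hypotheses of
Theorem~\ref{thm:main} other than the first part of \textup{(iii)}. It has no
quota equilibrium.
\end{claim}

Both claims are proved in Appendix~\ref{sec:app}.

\section{Concluding Remarks and Future Work}\label{sec:conclude}

When the excess demand serves as the price, the budget constraints alone force
markets to clear in the limit and keep the price from vanishing along the way.
The proof also uses less than the model provides:
\begin{enumerate}
\item Consumption sets need not lie in the nonnegative orthant;
\item $\cZ$ may be any closed convex cone other than $\R^\ell$. One takes $q$
to be $z$ minus its nearest point in $\cZ$. This vector lies in the polar cone
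and satisfies \eqref{eq:q}.
\end{enumerate}
A convex summary of production is a sufficient condition, and we do not claim
that it is necessary. We leave open the problem of characterizing the families
of nonconvex production sets for which (i)--(v) guarantee equilibrium under
arbitrary firm-specific externalities.

\appendix

\section{Detailed Analysis of Examples}\label{sec:app}

\begin{proof}[Proof of Claim~\ref{cl:ex1}]
The preference is locally constant on $\cA\times Y\times\Delta$, hence
continuous. It is convex and strictly increasing in both commodities. The set
$\bar Y=\{ta:0\le t\le2\}$ is compact and convex, each $Y_j$ is compact, and
the quota-compliant bundles are $(3-t,3+t)$ for $0\le t\le2$. The endowment is
interior to the consumption set, and $0\in Y$. These facts give (i)--(vi).

Suppose that $(\bar x,\bar y,\bar p)$ is a quota equilibrium. The bundle
$\bar x$ is interior and maximizes a linear utility on the budget set. Hence
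$\bar p$ is a positive multiple of the gradient of that utility. If
$\bar y_1=0$, the gradient is $(1,2)$, so $\bar p\cdot a>0$ and the first firm
earns more at $a$. If $\bar y_1=a$, the gradient is $(2,1)$, so
$\bar p\cdot a<0$ and the first firm earns more at $0$. Both cases contradict
profit maximization.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:ex2}]
Production is trivial and the total endowment is $(2,3)$. This gives a convex
summary, together with (i), (v) and (vi). Hypothesis (ii) and the second part
of (iii) hold because $(2,1)$ is interior to $X_1$ and $(0,2+t)\in X_2$ for
small $|t|$. Either agent gains by adding commodity $1$, which gives (iv).

For the same reason, an equilibrium price must have $\bar p_1>0$. If
$\bar p_2\ge0$, the second agent consumes none of commodity $2$. The first
agent must then consume three units of commodity $2$ and at most two of
commodity $1$, which is impossible in $X_1$. If $\bar p_2<0$, the second
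agent's budget forces her to consume at least two units of commodity $2$. The
first agent's bundle is then at most $(2,1)$ in each coordinate, although she
can afford the better bundle $(2,2)$.
\end{proof}

\end{document}
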